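# Torsion-free H-structures on almost Abelian Lie groups for every reductive structure group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the left-invariant torsion-free $H$-structures on almost Abelian Lie groups for every linear group $H$ whose Lie algebra acts completely reducibly. Freibert asked whether torsion-freeness is governed by the characteristic subalgebra whenever $\mathfrak h$ has no elements of rank one or two. The answer is no, already in dimension four, and no lower bound on the rank repairs it. We classify the completely reducible counterexamples and show that in each the failure is exactly one-dimensional.

## 1. Introduction

### 1.1 Setting and known results

Let $V$ be a real vector space of dimension $n\ge2$, let $U=\ker\gamma$ be a hyperplane, and fix $v$ with $\gamma(v)=1$. We write $\alpha\otimes z$ for the map $x\mapsto\alpha(x)z$.

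Each $f\in\operatorname{End}U$ defines an almost Abelian Lie algebra by $[U,U]=0$ and $[v,u]=fu$. For a Lie subgroup $H\subset GL(V)$ with Lie algebra $\mathfrak h$, left translation gives an $H$-structure $P_f$ on the simply connected group $G_f$. As $U$ and $f$ vary, we obtain all left-invariant $H$-structures on such groups. Put
$$C_{\mathfrak h}=\{\nabla\in\operatorname{Hom}(U,\mathfrak h):\nabla_uw=\nabla_wu\text{ for all }u,w\in U\},\qquad g_\nabla(u)=\nabla_uv,$$
$$K_{\mathfrak h}=\mathfrak h|_U,\qquad E_{\mathfrak h}=K_{\mathfrak h}+\{g_\nabla:\nabla\in C_{\mathfrak h}\}\subset\operatorname{Hom}(U,V),$$
$$\tilde{\mathfrak k}_{\mathfrak h}=K_{\mathfrak h}\cap\operatorname{End}U,\qquad \mathcal F_{\mathfrak h}=E_{\mathfrak h}\cap\operatorname{End}U.$$
These spaces make sense for any linear subspace $\mathfrak h$. They do not depend on $v$, and they commute with complexification.

A left-invariant $H$-connection $\nabla:V\to\mathfrak h$ is torsion-free exactly when $\nabla|_U\in C_{\mathfrak h}$ and $f=\nabla_v|_U-g_\nabla$. Freibert [F] showed that $P_f$ is torsion-free if and only if $f\in\mathcal F_{\mathfrak h}$. He also showed that $P_f$ is flat if $f$ lies in the *characteristic subalgebra* $\tilde{\mathfrak k}_{\mathfrak h}$.

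Call $\mathfrak h$ *super-elliptic* if it has no element of rank one or two. The most general earlier results that I know are Theorems 2–5 of [F] and their refinements there:

- $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak h}$ if $\mathfrak h$ is complex, or if it is super-elliptic and either metric or totally real.
- $\mathcal F_{\mathfrak h}$ is computed for metric $\mathfrak h$ and for most totally real $\mathfrak h$.
- $\mathcal F_{\mathfrak h}$ is computed when $\mathcal K^{(1)}=\{\nabla|_{U\times U}:\nabla\in C_{\mathfrak h}\}$ has the form $S^2\mathcal U\otimes z$ with $\mathcal U\subset U^*$. If $0\neq z\in U$, this assumes that $\mathfrak h$ has no element of rank one.

Freibert asks: *does every super-elliptic $\mathfrak h$ satisfy $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak h}$?* The later work that I know, such as [MM], concerns particular geometric structures.

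### 1.2 New results

Call $\nabla\in C_{\mathfrak h}$ *elementary* if $\nabla=\alpha\otimes A$ with $0\ne\alpha\in U^*$ and $A\in\mathfrak h$. The symmetry condition then says $A(\ker\alpha)=0$, so $A$ has rank at most two. Put
$$R_{\mathfrak h}=K_{\mathfrak h}+\operatorname{span}_{\mathbb R}\{\alpha\otimes Av:\ \alpha\in U^*,\ A\in\mathfrak h,\ A(\ker\alpha)=0\}.$$
Then $K_{\mathfrak h}\subset R_{\mathfrak h}\subset E_{\mathfrak h}$, and $R_{\mathfrak h}=K_{\mathfrak h}$ if $\mathfrak h$ is super-elliptic.

Throughout, $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ denotes a graded complex simple Lie algebra, and we view $\mathfrak g_0\subset\mathfrak{gl}(\mathfrak g_{-1})$. Then $\mathfrak g_0=\mathfrak g_0'\oplus\mathbb C\,\mathrm{id}$, where $\mathfrak g_0'=[\mathfrak g_0,\mathfrak g_0]$. We say that the linear algebras $\mathfrak g_0'$ are of *Weyl type*. They are:

- $\mathfrak{sl}_k$ on $\mathbb C^k$ (including $k=1$), on $S^2\mathbb C^k$, and on $\Lambda^2\mathbb C^k$;
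- $\mathfrak{so}_k$ on $\mathbb C^k$ for $k\ge3$, and $\mathfrak{sl}_p\oplus\mathfrak{sl}_q$ on $\mathbb C^p\otimes\mathbb C^q$;
- $\mathfrak{spin}_{10}$ on $\mathbb C^{16}$, and $\mathfrak e_6$ on $\mathbb C^{27}$.

Let $\mathfrak h$ act completely reducibly. Choose a decomposition $V_{\mathbb C}=V_1\oplus\dots\oplus V_r$ into irreducible submodules that are permuted by conjugation. Maps defined on a summand are extended by zero. Let $\mathfrak h_i=\mathfrak h_{\mathbb C}|_{V_i}$, and put
$$\mathfrak n_i=\mathfrak h_{\mathbb C}\cap\mathfrak{gl}(V_i),\quad \gamma_i=\gamma|_{V_i},\quad U_i=U_{\mathbb C}\cap V_i,\quad I=\{i:\gamma_i\neq0\}.$$

**Theorem A.** *Let $\mathfrak h$ be completely reducible and let $U$ be any hyperplane.*

**(1)** *Suppose $|I|\ge2$. For $i\in I$ put*
$$\mathfrak q_i=\begin{cases}\mathbb C\,\mathrm{id}_{V_i}&\text{if }\mathfrak n_i\text{ is of Weyl type},\\ \mathfrak{gl}(V_i)&\text{if }\dim V_i=2\text{ and }\mathfrak n_i=\mathbb C\,\mathrm{id}_{V_i},\\ \gamma_i\otimes V_i&\text{otherwise.}\end{cases}$$
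*Let $\mathfrak q$ be the space of real elements of $\bigcap_{i\in I}(\mathfrak h_{\mathbb C}+\mathfrak q_i)$. Then $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak q}$.*

**(2)** *Suppose $I=\{1\}$. Then $V_1$ is defined over $\mathbb R$, and we take $v\in V_1$. We have*
$$\mathcal F_{\mathfrak h}=R_{\mathfrak h}\cap\operatorname{End}U,$$
*except that in three mutually exclusive cases the formula is as follows.*

- **Weyl case.** *$\mathfrak n_1$ is of Weyl type. Then $\mathcal F_{\mathfrak h}=\mathcal F_{\mathfrak l}=R_{\mathfrak l}\cap\operatorname{End}U$, where $\mathfrak l=\mathfrak h+\mathbb R\,\mathrm{id}_{V_1}$.*
- **Cubic case.** *$V_1\cong\mathbb C[t]_{\le3}$, with $\mathfrak n_1=\mathfrak{gl}_2=\langle1,\partial,t\partial,t^2\partial-3t\rangle$ and $U_1=\langle t,t^2,t^3\rangle$. Then $(\mathcal F_{\mathfrak h})_{\mathbb C}=(\tilde{\mathfrak k}_{\mathfrak h})_{\mathbb C}\oplus\mathbb Cf_1$, where $f_1t^i=(i-1)t^{i-1}$.*
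- **Twin case.** *$\dim V_1\ge2$, and for some $j\ne1$ and some isomorphism $\iota:V_j\to V_1$, the algebra $\mathfrak h_{\mathbb C}$ contains $\mathrm{id}_{V_j}$ and has $\{A+\iota^{-1}A\iota:A\in\mathfrak{sl}(V_1)\}$ as an ideal. Then $(\mathcal F_{\mathfrak h})_{\mathbb C}=(R_{\mathfrak h}\cap\operatorname{End}U)_{\mathbb C}+\mathbb Cf_2$, where $f_2x=\iota x-\gamma(\iota x)v$ for $x\in V_j$.*

No invariant metric or complex structure is assumed, and there is no hypothesis on $\mathcal K^{(1)}$.

**Theorem B.** *Let $\mathfrak h$ be completely reducible and super-elliptic. Then $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak h}$ unless we are in the cubic case or the following condition holds:*

> **(W)** *All $\mathfrak n_i$ with $i\in I$ are of Weyl type, and $\mathfrak h_{\mathbb C}+\mathbb C\,\mathrm{id}_{V_i}$ is the same algebra for all $i\in I$.*

*Under (W), $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak l}$, where $\mathfrak l$ consists of the real elements of that algebra. In all cases $\dim\mathcal F_{\mathfrak h}/\tilde{\mathfrak k}_{\mathfrak h}\le1$.*

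*If $\mathfrak h_{\mathbb C}$ is irreducible, then $\mathcal F_{\mathfrak h}\ne\tilde{\mathfrak k}_{\mathfrak h}$ exactly in the cubic case and when $\mathfrak h_{\mathbb C}$ is of Weyl type. In the latter case $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak h}\oplus\mathbb R\,\mathrm{id}_U$ for every $U$.*

**Theorem C.**

*(a) Freibert's question has a positive answer for $n\le3$ and a negative answer for $n=4$. A compact four-dimensional almost Abelian nilmanifold carries an invariant, torsion-free, non-flat $H$-structure with $\mathfrak h$ super-elliptic.*

*(b) For every $r$, some compact almost Abelian solvmanifold carries an invariant, torsion-free, non-flat $H$-structure such that $\mathfrak h$ is semisimple, irreducible, and has no non-zero element of rank less than $r$.*

*(c) For every $r$, there is an Abelian $\mathfrak h$ with no non-zero element of rank less than $r$ and with $\dim\mathcal F_{\mathfrak h}/\tilde{\mathfrak k}_{\mathfrak h}\ge r$.*

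We do not compute $\mathcal F_{\mathfrak h}$ for all $\mathfrak h$ that fail to be completely reducible. Lemma 1 does, however, settle the classes that [F] explicitly sets aside.

**Credit.** The use of the highest weight orbit and the Borel–Weil theorem follows Merkulov and Schwachhöfer [MS]; see also [FH]. Lemma 3(i) is the algebraic form of the familiar fact that a scale determines a Weyl connection. The exceptional algebras occur in holonomy theory [B2, MS, BB], but we do not use the holonomy classification. Homogeneous connections with Bryant's cubic holonomy were classified in [S], so I do not claim that the local geometry in Theorem C(a) is new.

## 2. Tools

Write $\mathfrak h^{(1)}=\{b\in\operatorname{Hom}(V,\mathfrak h):b_xy=b_yx\}$.

For $W=\mathfrak g_{-1}$, the Killing form $\kappa$ identifies $\mathfrak g_1$ with $W^*$. It is non-degenerate on $\mathfrak g_0$, and $\mathfrak g_0'=\mathrm{id}^\perp$. For $\xi\in W^*$, the formula $a^\xi_x=[x,\xi]$ defines $a^\xi\in\mathfrak g_0^{(1)}$, and
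$$\kappa(M,a_x^\xi)=\xi(Mx)\qquad(M\in\mathfrak g_0).\tag{1}$$
In particular, $a_x^\xi\in\mathfrak g_0'$ if and only if $\xi(x)=0$.

We use three classical facts about a complex irreducible $\mathfrak h\subset\mathfrak{gl}(W)$. Let $\mathfrak s=[\mathfrak h,\mathfrak h]$, and let $S$ be the corresponding connected group.

**(KN)** (Cartan, Kobayashi–Nagano [KN].) If $\mathfrak h^{(1)}\ne0$, there are two possibilities. Either $\mathfrak h$ is of *infinite type*, meaning one of $\mathfrak{gl}(W),\mathfrak{sl}(W),\mathfrak{csp}(W),\mathfrak{sp}(W)$, or $\mathfrak h=\mathfrak g_0$ and $\mathfrak h^{(1)}=\{a^\xi:\xi\in W^*\}$. Only the algebras of infinite type contain elements of rank one. Also $\mathfrak{csp}^{(1)}=\mathfrak{sp}^{(1)}$ when $\dim W\ge4$.

**(HW)** The highest weight orbit $X\subset\mathbb P(W^*)$ lies in every non-empty closed $S$-invariant subset. It is cut out by quadrics (Kostant; see [L]). Moreover $H^0(X,\mathcal O(1))=W$ (Borel–Weil).

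**(O)** (Onishchik [O].) If $X=\mathbb P(W^*)$, then $\mathfrak s$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. If $X$ is a quadric hypersurface, then $\mathfrak s$ is $\mathfrak{so}(W)$, $\mathfrak g_2$ on $\mathbb C^7$, or $\mathfrak{spin}_7$ on $\mathbb C^8$.

**Lemma 1.** *Let $\mathfrak h$ be any real subalgebra. Suppose that $\mathfrak h$, or equivalently $\mathfrak h_{\mathbb C}$, satisfies one of these conditions:*

*(a) all vectors $\nabla_uw$, for $\nabla\in C_{\mathfrak h}$ and $u,w\in U$, lie in one line;*

*(b) some hyperplane $U'\subset U$ satisfies $\nabla_{U'}U=0$ for all $\nabla\in C_{\mathfrak h}$.*

*Then $C_{\mathfrak h}$ is spanned by elementary maps, so $E_{\mathfrak h}=R_{\mathfrak h}$. Condition (a) holds if $\mathfrak h_{\mathbb C}$ preserves a non-degenerate symmetric form.*

*Proof.* The span of the values and the common radical both commute with complexification, which gives the equivalence.

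Given $\nabla$, there is a basis $(u_i)$ of $U$ with $\nabla_{u_i}u_j=0$ for $i\ne j$. In case (a), diagonalise a symmetric bilinear form. In case (b), extend a basis of $U'$. If $(\alpha_i)$ is the dual basis, then $\nabla=\sum\alpha_i\otimes\nabla_{u_i}$ is a sum of elementary maps.

In the orthogonal case, $\langle\nabla_uw,x\rangle$ on $U^3$ is symmetric in $u,w$ and skew in $w,x$. Hence it vanishes, and $\nabla_uw\in U^\perp$. ∎

Thus $\mathcal F_{\mathfrak h}=R_{\mathfrak h}\cap\operatorname{End}U$ whenever $\mathcal K^{(1)}\subset S^2U^*\otimes z$ or $\mathcal K^{(1)}\subset\alpha^2\otimes V$, with no further hypothesis. By [F], the second inclusion holds for every totally real $\mathfrak h$.

In Lemmas 2–6 all spaces are complex.

**Lemma 2.** *(i) Let $\mathfrak h$ preserve $V=\bigoplus V_i$, and let $\nabla\in C_{\mathfrak h}$. If $\gamma_j\ne0$ for some $j\ne i$, there is $b^i\in\mathfrak h_i^{(1)}$ with $\nabla_u|_{V_i}=b^i_{u_i}$, where $u_i$ is the $V_i$-component of $u$.*

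*(ii) Suppose $V=\mathbb C^r\otimes W$ with $r\ge2$, and $\mathfrak h\subset1\otimes\mathfrak{gl}(W)$. Then all $\nabla\in C_{\mathfrak h}$ vanish on a common hyperplane $U'\subset U$.*

*Proof.* (i) The projection $U\to V_i$ is onto, and $\nabla_uw_i=\nabla_wu_i$. So $\nabla_u|_{V_i}$ depends only on $u_i$, and it does so symmetrically.

(ii) Choose a basis of $\mathbb C^r$ so that the resulting decomposition has $\gamma_1,\gamma_2\neq0$. Since $\mathfrak h$ acts faithfully on each summand, (i) gives $\nabla_u=0$ if $u_1=0$ or $u_2=0$. Take $U'=U_1\oplus\{u\in U:u_1=0\}$. ∎

**Lemma 3.** *Let $V=\mathfrak g_{-1}$.*

*(i) $E_{\mathfrak g_0'}=E_{\mathfrak g_0}$.*

*(ii) Let $\mathfrak h\subset\mathfrak g_0$ be irreducible and let $\mathfrak n$ be an ideal of $\mathfrak h$. If $a^\xi(U)\subset\mathfrak n$ for some $\xi\ne0$, then $\mathfrak n\supset\mathfrak g_0'$.*

*Proof.* (i) By (1), $a^\gamma|_U\in C_{\mathfrak g_0'}$. This element contributes $a^\gamma_v|_U$ to $E_{\mathfrak g_0'}$, and $a_v^\gamma\notin\mathfrak g_0'$. Hence $K_{\mathfrak g_0}\subset E_{\mathfrak g_0'}$.

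Again by (1), every $\nabla\in C_{\mathfrak g_0}$ differs from an element of $C_{\mathfrak g_0'}$ by some $a^\xi|_U$. This changes $g_\nabla$ by $a_v^\xi|_U\in K_{\mathfrak g_0}$.

(ii) Let $\mathfrak m=\mathfrak n^\perp\subset\mathfrak g_0$. By (1), $\xi\circ\mathfrak m\subset\mathbb C\gamma$. So the closed invariant set $\{[\zeta]:\dim(\zeta\circ\mathfrak m)\le1\}$ is non-empty, and it contains $X$.

For $[\zeta]\in X$, the space $\zeta\circ\mathfrak m$ is stable under a Borel subgroup fixing $[\zeta]$. Hence it lies in $\mathbb C\zeta$. Thus every point of $X$ is an eigenline of every $M\in\mathfrak m$. Since $X$ is irreducible and spans $V^*$, each such $M$ is scalar. ∎

## 3. Irreducible algebras

Let $\mathfrak h$ be complex and irreducible, with $n\ge2$. For $[\xi]\in X$, the tangent space of the cone over $X$ is $T_\xi=\mathbb C\xi+\xi\circ\mathfrak h$. The key object is
$$Z_\gamma=\{[\xi]\in X:\gamma\in T_\xi\}.$$

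**Lemma 4.** *Suppose $Z_\gamma$ contains no divisor of $X$. Then either $C_{\mathfrak h}=0$, or $\mathfrak g_0'\subset\mathfrak h\subset\mathfrak g_0$ and every element of $C_{\mathfrak h}$ has the form $a^\xi|_U$.*

*Proof.* Let $\mathfrak a=\{A:\xi\circ A\in T_\xi\text{ for all }[\xi]\in X\}$. This is the Lie algebra of the linear automorphism group of the cone, and it contains $\mathfrak h$. We show that each $\nabla\in C_{\mathfrak h}$ extends to an element of $\mathfrak a^{(1)}$.

Let $[\xi]\in X\setminus Z_\gamma$, and let $u\in U$ be annihilated by $T_\xi$. For $w\in U$ we have $\xi(\nabla_uw)=\xi(\nabla_wu)=0$. Hence $\xi\circ\nabla_u\in T_\xi\cap\mathbb C\gamma=0$, and so $\xi(g_\nabla u)=0$. This proves $\xi\circ g_\nabla\in T_\xi|_U$.

Over $X\setminus Z_\gamma$, restriction $T_\xi\to U^*$ is an injective bundle map. So there is a unique $\tau(\xi)\in T_\xi$ restricting to $\xi\circ g_\nabla$. Moreover $\xi\mapsto\tau(\xi)(v)$ is a regular section of $\mathcal O(1)$ over $X\setminus Z_\gamma$. Since $X$ is smooth and $Z_\gamma$ contains no divisor, this section extends to $X$. By (HW) it equals $\xi\mapsto\xi(y)$ for some $y\in V$.

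Define $A$ by $A|_U=g_\nabla$ and $Av=y$. Then $\xi\circ A=\tau(\xi)$ on a dense set, so $A\in\mathfrak a$. Setting $\nabla_v=A$ gives the required extension.

Since $Z_\gamma\ne X$, we have $X\ne\mathbb P(V^*)$, so $\mathfrak a$ is not of infinite type. If $\nabla\ne0$, then (KN) gives $\mathfrak a=\mathfrak g_0$ and $\nabla=a^\xi|_U$. Now apply Lemma 3(ii) with $\mathfrak n=\mathfrak h$. ∎

**Lemma 5.** *If $Z_\gamma$ contains a divisor, one of the following holds:*

- *$X=\mathbb P(V^*)$;*
- *$X$ is a quadric hypersurface;*
- *$V=S^m\mathbb C^2\otimes\mathbb C^k$ with $m,k\ge1$, and $\mathfrak s$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_k$ or $\mathfrak{sl}_2\oplus\mathfrak{sp}(\mathbb C^k)$.*

*Proof.* Fix a Borel subgroup $B\subset S$ and a maximal torus in it. Let $\lambda,\mu$ be the highest and lowest weights of $V^*$. For an extremal weight $\nu$, write $\xi_\nu$ for a weight vector.

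By semicontinuity of fibre dimension, the hypothesis defines a closed invariant set of points $[\gamma]$. So we may assume $\gamma=\xi_\lambda$. Then $Z_\gamma$ is closed and $B$-stable, and it contains a Bruhat cell of codimension one. Such a cell is $B[\xi_\nu]$, where
$$\nu=\mu+m\alpha,\qquad \alpha\text{ is a simple root},\qquad m=-\langle\mu,\alpha^\vee\rangle>0.$$
Since $\xi_\lambda\in T_{\xi_\nu}$, the difference $\beta=\lambda-\nu$ is zero or a root.

If $\beta=0$, the cell is a point. Then $X$ is a curve and $\mathfrak s=\mathfrak{sl}_2$, which is the third alternative with $k=1$.

Otherwise $|\lambda|=|\nu|$ gives $\langle\lambda,\beta^\vee\rangle=1$. Hence $\xi_\nu$ lies in the $B$-stable space $T_{\xi_\lambda}$.

Suppose $\mathfrak s$ is not simple. The weight $\lambda-\mu=m\alpha+\beta$ has a non-zero component in each simple factor. So there are exactly two factors, with $\lambda_1-\mu_1=m\alpha$ and $\lambda_2-\mu_2=\beta$. The first factor is $\mathfrak{sl}_2$, as in the case $\beta=0$. For the second factor, the $B$-stable tangent space at the highest weight vector contains the lowest weight vector. It is therefore the whole module, and (O) gives the third alternative.

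It remains to treat simple $\mathfrak s$ of rank at least two. Let $\theta$ be the highest root, and put $\ell=\langle\lambda,\theta^\vee\rangle=-\langle\mu,\theta^\vee\rangle\ge m$. If $\beta=\theta$, then $\ell=1$. If $\beta\ne\theta$, then
$$2\ell=m\langle\alpha,\theta^\vee\rangle+\langle\beta,\theta^\vee\rangle\le\ell+1,$$
so again $\ell=1$. Hence $m=1$, and all simple root vectors other than that of $\alpha$ kill $\xi_\mu$. So $V^*$ is the sum of $\mathbb C\xi_\mu$ and the $B$-module generated by $\xi_\nu$. Therefore $T_{\xi_\lambda}$ has codimension at most one. By (HW), $X$ is the whole space or a quadric. ∎

For the third alternative, take $V=\mathbb C^k[t]_{\le m}$. The algebra $\mathfrak p=\mathfrak{sl}_2\oplus\mathfrak{gl}_k$ contains $\mathfrak h$ and consists of the operators
$$w\mapsto pw'-\tfrac m2p'w+Aw,\qquad p\in\mathbb C[t]_{\le2},\ A\in\mathfrak{gl}_k.$$
A point of $X$ is given by $\gamma(u)=\eta(u(0))$, where $0\neq\eta\in(\mathbb C^k)^*$.

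**Lemma 6.** *(i) If $k,m\ge2$, or if $k=1$ and $m\ge4$, then $C_{\mathfrak p}=0$.*

*(ii) If $m=1$, $k\ge3$ and $[\gamma]\in X$, then $C_{\mathfrak p}=\mathfrak p^{(1)}|_U+C_{\mathfrak{gl}_k}$.*

*(iii) Let $k=1$ and $m=3$. Then $C_{\mathfrak{sl}_2}=0$. If $\gamma(u)=u(0)$, then $\mathcal F_{\mathfrak p}=\tilde{\mathfrak k}_{\mathfrak p}\oplus\mathbb Cf_1$. If $[\gamma]\notin X$, then $\mathcal F_{\mathfrak p}=\tilde{\mathfrak k}_{\mathfrak p}$.*

*Proof.* The condition $C_{\mathfrak p}\ne0$ is closed and invariant in $[\gamma]$. So in both (i) and (ii) we may take $\gamma(u)=\eta(u(0))$.

**The case $k\ge2$.** Write $\nabla_u=p_u\partial+M_u$, with $M_u=A_u-\frac m2p_u'$. Symmetry reads
$$p_uw'+M_uw=p_wu'+M_wu.\tag{2}$$
Fix $s\in\mathbb C$, with $s\ne0$ in (i). The vectors $w'(s)$, for $w\in U$ with $w(s)=0$, span a space of dimension at least two. Choosing such a $w$ with $w'(s)\notin\mathbb Cu'(s)$ in (2) gives
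$$u(s)=0\ \Longrightarrow\ p_u(s)=0.\tag{3}$$

In (i), evaluation at $s$ maps $U$ onto $\mathbb C^k$. So $p_u(s)=\pi_s(u(s))$ for a linear form $\pi_s$, and (2) gives
$$u(s)=0\ \Longrightarrow\ M_u(s)=\pi_s\otimes u'(s).\tag{4}$$
Let $0\ne e\in\ker\eta$. For $q\in\mathbb C[t]_{\le m}$ we have $qe\in U$ and $p_{qe}=qp_e$.

For $q=(t-s)^2$, (4) gives $A_{qe}=0$. Varying $s$ yields $A_e=A_{te}=0$. For $q=t-s$, (4) now reads $-\frac m2p_e(s)\,\mathrm{id}=\pi_s\otimes e$. Since $k\ge2$, this forces $\pi_s=0$. Thus all $p_u$ vanish, and $A_u=0$ whenever $u$ has a zero $s\ne0$. Such $u$ span $U$, so $\nabla=0$.

In (ii), (3) gives $p_{te}(0)=0$ for all $e$, and $p_{te}=tp_e$ for $e\in\ker\eta$. So $p_u=\pi(u)$, where $\pi\in(\mathbb C^k)^*[t]_{\le1}$ is defined by $\pi(e)=p_{te}/t$. Put
$$b_xy=\pi(x)y'+\pi(y)x'-\pi'(x)y-\pi'(y)x.$$
This is symmetric in $x,y$. The operator $b_x$ has $p=\pi(x)$, and its matrix part is
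$$e\mapsto\tfrac12\big(\pi(x')-\pi'(x)\big)e+\pi(e)x'-\pi'(e)x,$$
which is constant in $t$. Hence $b\in\mathfrak p^{(1)}$ and $\nabla-b|_U\in C_{\mathfrak{gl}_k}$.

**The case $k=1$.** In (iii), if $Z_\gamma=\emptyset$, then $C_{\mathfrak p}=0$ by Lemma 4. Otherwise $[\gamma]$ lies on a tangent line of the twisted cubic. We may then assume $\gamma(u)=u(0)$ or $\gamma(u)=u'(0)$.

In all cases $U$ is spanned by monomials. So it suffices to find the homogeneous $\nabla\ne0$, for which $\nabla_{t^i}$ has degree $i-d$ for a fixed $d$. Then $\nabla_{t^i}$ vanishes unless $i=d-1,d,d+1$. For these $i$ it lies respectively in $\mathbb C\partial$, $\langle1,t\partial\rangle$ and $\mathbb CL$, where $L=t^2\partial-mt$.

A non-zero operator of one of these three kinds kills at most one monomial. The operator $\partial$ kills only $1$, and $L$ kills only $t^m$. Call an exponent $j$ *idle* if $t^j\in U$ and $\nabla_{t^j}=0$. By symmetry every $\nabla_{t^i}$ then kills $t^j$, so at most one exponent is idle.

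Let $\gamma(u)=u(0)$, so that the exponents are $1,\dots,m$. If one is idle, then $\partial$ cannot occur and at most two are not idle. Hence $m\le3$ whether or not an exponent is idle, which proves (i).

For $m=3$, either $3$ is idle and $d=1$, or no exponent is idle and $d=2$. The symmetry equations have one solution up to scale in each case:
$$(\nabla_t,\nabla_{t^2},\nabla_{t^3})=(2t\partial-6,\ L,\ 0)\quad\text{and}\quad(4\partial,\ 9-t\partial,\ -6L).$$
Take $v=1$. The first solution has $g_\nabla+6\partial|_U=9f_1$. Here $f_1\notin K_{\mathfrak p}$, since $f_1$ has degree $-1$ and kills $t$. The second solution has $\gamma(g_\nabla t^2)=9$, whereas $\gamma(ft^2)=0$ for all $f\in K_{\mathfrak p}+\mathbb Cf_1$. So $\mathcal F_{\mathfrak p}=\tilde{\mathfrak k}_{\mathfrak p}\oplus\mathbb Cf_1$.

Let $m=3$ and $\gamma(u)=u'(0)$, and take $v=t$. The exponents are $0,2,3$, so either $0$ or $3$ is idle. If $3$ were idle, then $d=1$ and $\partial$ would have to kill $t^3$. So $0$ is idle, $L$ does not occur, and $d=3$. The solution is
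$$(\nabla_1,\nabla_{t^2},\nabla_{t^3})=(0,\ 2\partial,\ 3t\partial).$$
It has $\gamma(g_\nabla t^3)=3$, whereas $\gamma(At^3)=0$ for $A\in\mathfrak p$. So $\mathcal F_{\mathfrak p}=\tilde{\mathfrak k}_{\mathfrak p}$.

None of these three solutions is trace-free, so $C_{\mathfrak{sl}_2}=0$. ∎

**Proposition 7.** *Let $\mathfrak h$ be real, with $\mathfrak h_{\mathbb C}$ irreducible. Suppose $\mathfrak h_{\mathbb C}$ is neither of Weyl type nor $\mathfrak{gl}_2$ acting on cubics. Then $E_{\mathfrak h}=R_{\mathfrak h}$. If moreover $[\mathfrak h,\mathfrak h]$ is super-elliptic, then $E_{\mathfrak h}=K_{\mathfrak h}$.*

*Proof.* Let $\mathfrak s=[\mathfrak h,\mathfrak h]$, so that $\mathfrak h$ is $\mathfrak s$ or $\mathfrak s\oplus\mathbb R\,\mathrm{id}$. If $Z_\gamma$ contains no divisor, Lemma 4 gives $E_{\mathfrak h}=K_{\mathfrak h}$. Otherwise we go through the alternatives of Lemma 5, using the following observation.

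$(*)$ *Suppose $\mathfrak s$ annihilates an exterior form $\Phi$ of positive degree, and wedging with $\Phi$ is injective on 2-forms. Then $C_{\mathfrak h}=C_{\mathfrak s}$.*

Indeed, let $\beta(u)$ be the scalar part of $\nabla_u$. By symmetry, the alternation of $(\nabla_{u_0}\Phi)(u_1,u_2,\dots)$ vanishes on $U$. Thus $\gamma\wedge\beta\wedge\Phi=0$, and so $\beta=0$ on $U$. The hypothesis of $(*)$ holds for a symplectic form when $n\ge6$, and for the $G_2$ and $\mathrm{Spin}_7$ forms [B1].

*Projective space.* The case $\mathfrak{gl}(V)$ is trivial, so let $\mathfrak s=\mathfrak{sp}(V,\omega)$. Define $\sigma:\operatorname{Hom}(U,V)\to\Lambda^2U^*$ by
$$\sigma(f)(u,w)=\omega(fu,w)+\omega(u,fw).$$
Its kernel is $K_{\mathfrak s}$. For $\nabla\in C_{\mathfrak s}$, the expression $\omega(g_\nabla u,w)=-\omega(v,\nabla_uw)$ is symmetric, so $g_\nabla\in K_{\mathfrak s}$. Together with $(*)$, this gives $E_{\mathfrak h}=K_{\mathfrak h}$ unless $\mathfrak h=\mathfrak{csp}(4,\mathbb R)$.

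In that remaining case $\mathfrak s$ is not super-elliptic. Let $z$ span the radical of $\omega|_U$. For $0\ne\alpha\in U^*$ with $\alpha(z)=0$, the plane $\ker\alpha$ is Lagrangian. The projection along it onto a complementary Lagrangian through $v$ lies in $\mathfrak h$. So $\alpha\otimes v\in R_{\mathfrak h}$. The forms $\sigma(\alpha\otimes v)=\alpha\wedge\omega(v,\cdot)$ and $\sigma(\mathrm{id})=2\omega|_U$ span $\Lambda^2U^*$. Hence $R_{\mathfrak h}=\operatorname{Hom}(U,V)$.

*Quadric.* By (O), Lemma 3(i) and $(*)$, we have $E_{\mathfrak h}=K_{\mathfrak h}+E_{\mathfrak s}$. By Lemma 1, $E_{\mathfrak s}=R_{\mathfrak s}$. Both assertions follow.

*Third alternative.* The pairs $(k,m)=(1,1),(1,2),(2,1)$ were covered above. By Lemma 6(i) and (iii), only $m=1$, $k\ge3$ remains.

Here $T_{\epsilon\otimes\eta}=\epsilon\otimes(\mathbb C^k)^*+(\mathbb C^2)^*\otimes\eta$. If $\gamma$ were a tensor of rank two, then $[\epsilon]$ would determine $[\eta]$ on $Z_\gamma$. Then $Z_\gamma$ would be a curve in the $k$-fold $X$ and would contain no divisor. So $\gamma=\epsilon\otimes\eta$.

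The ideal $\mathfrak h_{\mathbb C}\cap\mathfrak{gl}_k$ is stable under conjugation; let $\mathfrak j$ be its real form. By Lemma 6(ii) and (KN), each $\nabla\in C_{\mathfrak h_{\mathbb C}}$ has the form $a^\xi|_U+\nabla'$ with $\nabla'\in C_{\mathfrak{gl}_k}$. If $\mathfrak h_{\mathbb C}=\mathfrak p$, this gives $E_{\mathfrak h}=K_{\mathfrak h}+E_{\mathfrak j}$.

Otherwise the second simple factor is $\mathfrak{sp}(\mathbb C^k)$ with $k\ge4$. Its orthogonal complement $\mathfrak m$ in $\mathfrak{sl}_k$ consists of the trace-free maps that are self-adjoint for the symplectic form. By Lemma 2(ii), $\nabla'$ vanishes on a subspace of codimension two in $V_{\mathbb C}$. So (1) gives $\dim(\xi\circ\mathfrak m)\le2$. But for $0\ne\zeta\in(\mathbb C^k)^*$, the space $\zeta\circ\mathfrak m=\zeta^\perp$ has dimension $k-1\ge3$. Hence $\xi=0$, and again $E_{\mathfrak h}=K_{\mathfrak h}+E_{\mathfrak j}$.

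Lemmas 1 and 2(ii) give $E_{\mathfrak j}=R_{\mathfrak j}$, which proves the first assertion. Finally, $[\mathfrak j,\mathfrak j]_{\mathbb C}$ contains a non-zero matrix $\eta\otimes e$, which kills a hyperplane of $U_{\mathbb C}$. So $C_{[\mathfrak j,\mathfrak j]}\ne0$. By Lemma 1 this space is spanned by real elementary maps, so $\mathfrak s$ is not super-elliptic in this case. ∎

## 4. Proof of Theorem A

We complexify all spaces and drop the subscript $\mathbb C$. The symbol $R_{\mathfrak h}$ denotes the complexification of the real space defined in Section 1. Note that $\mathfrak h$ is reductive and $\mathfrak n_i$ is an ideal of $\mathfrak h_i$. If $\mathfrak n_i$ is irreducible, Schur's lemma gives $\mathfrak h_i\subset\mathfrak n_i+\mathbb C\,\mathrm{id}$.

### Part (1)

For $i\in I$, choose $v_i\in V_i$ with $\gamma(v_i)=1$. We first prove two claims.

- (α) If $b\in\mathfrak h_i^{(1)}$ and $b(U_i)\subset\mathfrak n_i$, then $b_{v_i}\in\mathfrak n_i+\mathfrak q_i$.
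- (β) For each $Y\in\mathfrak q_i$ there is $b\in\mathfrak{gl}(V_i)^{(1)}$ with $b(U_i)\subset\mathfrak n_i$ and $b_{v_i}\equiv Y\pmod{\mathfrak n_i}$.

If $\mathfrak n_i$ is of Weyl type, (α) holds because $\mathfrak h_i\subset\mathfrak n_i+\mathfrak q_i$. Multiples of $a^{\gamma_i}$ give (β).

In the second case of the definition of $\mathfrak q_i$, (α) is trivial. For (β), let $U_i=\mathbb Cu$. After subtracting a scalar from $Y$ we have $Yu=cv_i$. Take $b_u=c\,\mathrm{id}$ and $b_{v_i}=Y$.

In the third case, $b=\gamma_i\otimes Y$ gives (β). For (α) we may assume $b\ne0$ and $\mathfrak n_i\ne\mathfrak h_i$. By (KN) and Lemma 3(ii), $\mathfrak h_i$ is of infinite type. There are then two possibilities.

- $\mathfrak n_i=\mathfrak{sp}(V_i)$ with $\dim V_i\ge4$. Then $b\in\mathfrak n_i^{(1)}$.
- $\mathfrak n_i\subset\mathbb C\,\mathrm{id}$. Then $b(U_i)=0$: this follows from symmetry if $\dim U_i\ge2$, and from $\mathfrak n_i=0$ if $\dim U_i=1$. Hence $b_{v_i}$ kills $U_i$ and lies in $\mathfrak q_i$.

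This proves both claims.

Now let $\nabla\in C_{\mathfrak h}$. By Lemma 2(i), $\nabla=b|_U$, where $b=\sum b^i$ and $b^i\in\mathfrak h_i^{(1)}$. We have $b^i(U_i)\subset\mathfrak n_i$, and $b_v\equiv b^i_{v_i}\pmod{\mathfrak h}$ for $i\in I$. By (α), $b_v\in\mathfrak q$. So $g_\nabla=b_v|_U\in K_{\mathfrak q}$.

Conversely, let $Y\in\mathfrak q$. For $i\in I$, use (β) to choose $b^i$ with $b^i_{v_i}\equiv Y\pmod{\mathfrak h}$. Then $b=\sum_{i\in I}b^i$ satisfies $b_x\equiv\gamma(x)Y\pmod{\mathfrak h}$ for all $x$. So $b|_U\in C_{\mathfrak h}$ and $Y|_U\in E_{\mathfrak h}$. Therefore $E_{\mathfrak h}=K_{\mathfrak q}$.

### Part (2)

Let $\nabla\in C_{\mathfrak h}$. Lemma 2(i) applies to every $V_j$ with $j\ge2$, so $\nabla(U_1)\subset\mathfrak n_1$. For $x\in V_j$ and $u\in U_1$ we have $\nabla_xu=\nabla_ux\in V_1\cap V_j=0$. Hence there are $z\in\operatorname{Hom}(V_j,V_1)$ and $b\in\mathfrak h_j^{(1)}$ with
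$$\nabla_x=\gamma\otimes z(x)+b_x\in\mathfrak h\qquad(x\in V_j).\tag{5}$$
Call $z$ *admissible* if $\gamma\otimes z(x)+b_x\in\mathfrak h$ for some such $b$ and all $x$. Formula (5), extended by zero, then defines an element of $C_{\mathfrak h}$. So $E_{\mathfrak h}$ consists exactly of the sums
$$f=A|_U+g+\sum_{j\ge2}z_j,\qquad A\in\mathfrak h,\quad g\in E_{\mathfrak n_1},\quad z_j\text{ admissible}.\tag{6}$$
Here $E_{\mathfrak n_1}$ is formed for the pair $(V_1,U_1)$. If $f\in\operatorname{End}U$, then each $z_j$ takes values in $U_1$.

**Claim.** *An admissible $z:V_j\to U_1$ lies in $R_{\mathfrak h}$, or in $R_{\mathfrak h}+\mathbb Cf_2$ in the twin case. In the twin case $f_2$ is admissible.*

For the last statement, identify $V_j$ with $V_1$ by $\iota$ and take
$$b_xy=\gamma_1(y)f_2(x)+\gamma_1(x)y,\tag{7}$$
which is symmetric.

Now let $z\ne0$. Then $\mathfrak h_1$ contains a trace-free element of rank one. By (KN), $[\mathfrak h_1,\mathfrak h_1]$ is $\mathfrak{sl}(V_1)$ or $\mathfrak{sp}(V_1)$. Let $\mathfrak s$ be the simple ideal of $\mathfrak h$ that maps onto it. This ideal is stable under conjugation.

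Let $S_x$ be the $\mathfrak s$-component of (5). Then $S_x|_{V_1}=\gamma\otimes z(x)$. Since (5) vanishes on all summands other than $V_1$ and $V_j$, the ideal $\mathfrak s$ acts trivially on those summands.

Suppose $\mathfrak s$ acts trivially on $V_j$ as well. Then $z$ takes values in $W=\{w:\gamma\otimes w\in\mathfrak h\}$. This space is defined over $\mathbb R$, and $U^*\otimes W\subset R_{\mathfrak h}$, so we are done. Assume therefore that $\mathfrak s$ acts non-trivially on $V_j$. Then $b\ne0$.

Suppose $\mathfrak h_j=\mathfrak g_0$ and $b=a^\xi$. Invariant forms on $\mathfrak s$ are proportional. So, for a constant $c$ and every $M\in\mathfrak s$ preserving $U_1$,
$$\xi(Mx)=\kappa(M,S_x)=c\operatorname{tr}_{V_1}(MS_x)=c\,\gamma(Mz(x))=0.$$
Thus $\xi$ is killed by a parabolic subalgebra of $\mathfrak s$, and hence by $\mathfrak s$. This is impossible, because the $\mathfrak s$-invariants form a proper submodule of the irreducible module $V_j^*$.

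By (KN), $\mathfrak h_j$ is therefore of infinite type. So $V_j$ is isomorphic to $V_1$ or $V_1^*$ as an $\mathfrak s$-module, and (5) equals $S_x+\beta(x)\,\mathrm{id}_{V_j}$ for a linear form $\beta$.

If $\beta=0$, then $z\in E_{\mathfrak s}$, formed on $V_1\oplus V_j$. This $\mathfrak s$-module is defined over $\mathbb R$, and it is either isotypic or orthogonal. Lemmas 1 and 2(ii) give $z\in R_{\mathfrak h}$.

If $\beta\ne0$, then $\mathrm{id}_{V_j}\in\mathfrak h$. Suppose $V_j\cong V_1^*$. All $S_x|_{V_j}$ then have image in one fixed line, and by symmetry this line contains every $\beta(x)y-\beta(y)x$. This forces $\dim V_j=2$. The standard modules of $\mathfrak{sp}$ and $\mathfrak{sl}_2$ are self-dual. So in all cases $\mathfrak s\cong\mathfrak{sl}(V_1)$ and $V_j\cong V_1$, and we are in the twin case.

Now $b_xy=\gamma_1(y)z(x)+\beta(x)y$. Applying $\gamma_1$ to the symmetry relation gives $\beta=c\gamma_1$ for a constant $c$. By (7), $z-cf_2$ is admissible with $\beta=0$. This proves the Claim.

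We now finish by cases.

*Suppose $\mathfrak n_1$ is neither of Weyl type nor $\mathfrak{gl}_2$ on cubics.* Then $E_{\mathfrak n_1}=R_{\mathfrak n_1}$. This is trivial if $\dim V_1=1$, and it is Proposition 7 if $\mathfrak n_1$ is irreducible. Otherwise $V_1=\mathbb C^r\otimes W$ with $r\ge2$ and $\mathfrak n_1$ acting on $W$, so Lemmas 1 and 2(ii) apply. Now (6) and the Claim give both the general formula and the twin case.

*Suppose $\mathfrak n_1$ is $\mathfrak{gl}_2$ on cubics.* Then $\mathfrak h_1=\mathfrak n_1$ has no element of rank one, so all $z_j$ vanish. Thus $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak h}+\mathcal F_{\mathfrak n_1}$. Lemma 6(iii) gives the cubic case. For all other $U_1$ it gives $\mathcal F_{\mathfrak h}=\tilde{\mathfrak k}_{\mathfrak h}$, and hence the general formula.

*Suppose $\mathfrak n_1=\mathfrak g_0'$.* Then $\mathfrak l\cap\mathfrak{gl}(V_1)=\mathfrak l|_{V_1}=\mathfrak g_0$, so the general formula holds for $\mathfrak l$. Decompose $f\in\mathcal F_{\mathfrak l}$ as in (6), for the algebra $\mathfrak l$. The first two terms lie in $K_{\mathfrak h}+E_{\mathfrak g_0}$, which is contained in $E_{\mathfrak h}$ by Lemma 3(i). Each $\gamma\otimes z_j(x)$ is a trace-free element of $\mathfrak g_0$, so it lies in $\mathfrak h$. Hence $z_j$ is admissible for $\mathfrak h$, with $b=0$. Therefore $\mathcal F_{\mathfrak l}=\mathcal F_{\mathfrak h}$. ∎

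## 5. Proof of Theorem B

**The case $I=\{1\}$.** We have $R_{\mathfrak h}=K_{\mathfrak h}$. The twin case cannot occur, since a real rank-one matrix $A\in\mathfrak{sl}(V_1)$ would give an element of $\mathfrak h$ of rank two.

In the Weyl case, Lemma 3(i) and the last assertion of Proposition 7 give $E_{\mathfrak n_1}=E_{\mathfrak g_0}=K_{\mathfrak g_0}$. By (6) and the Claim, $\mathcal F_{\mathfrak h}\subset\tilde{\mathfrak k}_{\mathfrak l}$. The reverse inclusion holds because $\mathcal F_{\mathfrak h}=\mathcal F_{\mathfrak l}$. The remaining cases follow directly from Theorem A(2).

**The case $|I|\ge2$.** Under (W) we have $\mathfrak q=\mathfrak l$. It remains to show that $\mathfrak q\ne\mathfrak h$ implies (W).

Take $Y\in\mathfrak q_{\mathbb C}\setminus\mathfrak h_{\mathbb C}$. For $i\in I$, write $Y\equiv Y_i\pmod{\mathfrak h_{\mathbb C}}$ with $Y_i\in\mathfrak q_i$. Then $Y_i-Y_j\in\mathfrak h_{\mathbb C}$ for $i,j\in I$, and so $Y_i\in\mathfrak h_i\setminus\mathfrak n_i$. If all $\mathfrak n_i$ with $i\in I$ are of Weyl type, (W) follows.

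Suppose some $\mathfrak n_i$ with $i\in I$ is not of Weyl type. Then $Y_i$ is not scalar, and $\mathfrak h_i$ is of infinite type. Rank-one elements of $\mathfrak{csp}$ lie in $\mathfrak{sp}$ in dimension at least four. Hence $Y_i\notin\mathfrak n_i$ implies $[\mathfrak h_i,\mathfrak h_i]\not\subset\mathfrak n_i$.

So the simple ideal $\mathfrak s$ acting non-trivially on $V_i$ also acts non-trivially on some other summand $V_l$. For each $j\in I\setminus\{i\}$, the element $Y_i-Y_j$ has a non-zero $\mathfrak s$-component, so it is non-scalar on $V_l$. This forces $j=l$. Thus $I=\{i,j\}$, the ideal $\mathfrak s$ acts only on $V_i\oplus V_j$, and $\mathfrak n_j$ is not of Weyl type either.

The subspace $V'=\ker\gamma_i\cap\ker\gamma_j\subset V_{\mathbb C}$ has codimension two and is stable under conjugation. No non-zero element of $\mathfrak h_{\mathbb C}$ kills $V'$, since its real and imaginary parts would have rank at most two.

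If $\mathfrak q_i$ and $\mathfrak q_j$ are both of the third kind, then $Y_i-Y_j$ kills $V'$, a contradiction. So we may assume $\dim V_i=2$ and $\mathrm{id}_{V_i}\in\mathfrak h_{\mathbb C}$. If $\overline{V_i}=V_i$, this is a real element of rank two, again a contradiction.

Hence $\overline{V_i}=V_j$, and $\mathfrak h_{\mathbb C}$ contains the five-dimensional algebra $\mathfrak s\oplus\mathbb C\,\mathrm{id}_{V_i}\oplus\mathbb C\,\mathrm{id}_{V_j}$. Killing the lines $U_i$ and $U_j$ imposes four linear conditions on this algebra. So a non-zero element kills $V'$. This final contradiction proves (W).

**The last assertions.** The dimension bound follows from $\dim\mathfrak l/\mathfrak h=1$ and the formula in the cubic case.

If $\mathfrak h_{\mathbb C}$ is itself of Weyl type, then $\tilde{\mathfrak k}_{\mathfrak l}=\tilde{\mathfrak k}_{\mathfrak h}+\mathbb R\,\mathrm{id}_U$. Suppose $A\in\mathfrak h$ restricts to $\mathrm{id}_U$. Then $A-\mathrm{id}\in\mathfrak g_0$ has rank one. By (KN), $\mathfrak h=\mathfrak{sl}(V)$, which is not super-elliptic. So the sum is direct. ∎

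## 6. Proof of Theorem C

If $\mathfrak h^{(1)}=0$, a torsion-free $H$-connection is unique, even locally. Non-zero curvature then shows that the $H$-structure is not flat. By (KN), this applies to the examples in (a) and (b).

**(a)** Let $n\le3$ and let $\mathfrak h\ne0$ be super-elliptic. Then $n=3$ and all non-zero elements of $\mathfrak h$ are invertible. The determinant is an odd function, so $\dim\mathfrak h=1$. Every element of $C_{\mathfrak h}$ is then elementary, and hence zero.

For $n=4$, let $\mathfrak h=\langle1,\partial,t\partial,L\rangle$ act on $V=\mathbb R[t]_{\le3}$, where $L=t^2\partial-3t$. A non-zero differential operator of order at most one has a kernel of dimension at most one. So $\mathfrak h$ is super-elliptic.

Take $U=\langle t,t^2,t^3\rangle$, $v=1$ and $f=9f_1$. The non-zero brackets are $[1,t^2]=9t$ and $[1,t^3]=18t^2$. The connection
$$\nabla_1=6\partial,\qquad\nabla_t=6-2t\partial,\qquad\nabla_{t^2}=-L,\qquad\nabla_{t^3}=0$$
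is torsion-free, by direct substitution. Its curvature on $(t,t^2)$ is $[\nabla_t,\nabla_{t^2}]=2L\ne0$. Hence $f\in\mathcal F_{\mathfrak h}\setminus\tilde{\mathfrak k}_{\mathfrak h}$.

The matrix $\exp f$ is integral and unipotent. So $\mathbb Z^3\rtimes\mathbb Z$ is a cocompact lattice in $G_f$, and $P_f$ descends to the quotient.

**(b)** Choose $p,q\ge\max(r,3)$ with $pq=2N$ even. Let $V$ be the space of real $p\times q$ matrices. Let $\mathfrak h\cong\mathfrak{sl}_p\oplus\mathfrak{sl}_q$ consist of the trace-free operators of the form $y\mapsto Ay+yB$.

By Borel's fixed point theorem, the minimal rank of a non-zero element of $\mathfrak h_{\mathbb C}$ is attained at a highest root vector. It therefore equals $\min(p,q)$.

Let $e_{ij}$ be the matrix units, and take $v=e_{11}$ and $\gamma(x)=x_{11}$. Define
$$De_{ij}=\big(N-(i-1)q-(j-1)\big)e_{ij},\qquad a_xy=xv^Ty+yv^Tx.$$
The eigenvalues of $D$ are $N,N-1,\dots,1-N$. So $\operatorname{tr}D=N$, while $\operatorname{tr}a_x=(p+q)\gamma(x)$. Put
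$$f=D|_U,\qquad c=\frac N{p+q},\qquad\nabla_x=\gamma(x)D-c\,a_x.$$
Then $\nabla_x\in\mathfrak h$, and $\nabla_xy-\nabla_yx=\gamma(x)Dy-\gamma(y)Dx=[x,y]$. So $\nabla$ is a torsion-free $H$-connection.

For $u=e_{12}$ we have $[D,a_u]=[a_v,a_u]=-a_u$ and $fu=(N-1)u$. The curvature on $(v,u)$ is therefore
$$[\nabla_v,\nabla_u]-\nabla_{fu}=c(N-c)\,a_u\ne0.$$

The eigenvalues of $f$ are $N-1,\dots,1-N$. Take a matrix in $SL_2(\mathbb Z)$ with eigenvalues $e^{\pm\tau}$, where $\tau>0$. Its $(2N-2)$-th symmetric power is conjugate to $\exp(2\tau f)$. So $\exp(2\tau f)$ preserves a lattice $\Lambda\subset U$, and $\Lambda\rtimes2\tau\mathbb Z$ is a cocompact lattice in $G_f$.

**(c)** Let $P=\mathbb R^r$, and put
$$U=P\oplus\big((P\oplus S^2P)\otimes\mathbb R^r\big),\qquad V=\mathbb Rv\oplus U.$$
Define $A_T$, linear in $T\in P\otimes\mathbb R^r$, by
$$A_{x\otimes y}v=x\otimes y,\qquad A_{x\otimes y}x'=xx'\otimes y\quad(x'\in P),$$
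and let $A_T$ vanish on $(P\oplus S^2P)\otimes\mathbb R^r$. These operators form an Abelian algebra $\mathfrak h$. Each non-zero $A_T$ is injective on $\mathbb Rv\oplus P$, so it has rank $r+1$.

For $y\in\mathbb R^r$, set $\nabla_x=A_{x\otimes y}$ for $x\in P$, and extend by zero. Then $\nabla\in C_{\mathfrak h}$ and $g_\nabla x=x\otimes y$. This gives an $r$-dimensional subspace of $\mathcal F_{\mathfrak h}$ whose elements take values in $P\otimes\mathbb R^r$. All elements of $K_{\mathfrak h}$ take values in $S^2P\otimes\mathbb R^r$. Hence $\dim\mathcal F_{\mathfrak h}/\tilde{\mathfrak k}_{\mathfrak h}\ge r$. ∎
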